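\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Definitions and Notation}
\numberwithin{equation}{thm}
\setlist[enumerate]{label={\rm(\thethm.\arabic*)},leftmargin=4em}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\R}{\mathbf R}
\newcommand{\RHom}{\mathbf R\mathscr H\!om}
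\newcommand{\Om}{\underline\Omega^0}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Non-klt divisors and vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F17, 14J17, 14E30}

\begin{abstract}
By a theorem of Kov\'acs and Fujino, the ideal sheaf of the non-klt divisor on a log resolution of a log canonical pair has no higher direct images. We extend this to pairs with arbitrary singularities and to fibrations. If the non-klt divisor is taken with its multiplicities, vanishing holds under a condition on the resolution that is vacuous for log canonical pairs, can always be arranged, and cannot be omitted. If it is taken reduced, its ideal sheaf on any log resolution computes a Deligne-Du~Bois complex. We also join Kov\'acs's theorem to local vanishing for multiplier ideals by a family of vanishing theorems. For log canonical pairs this family contains every vanishing theorem for a divisor whose coefficients are a fixed function of the discrepancies.
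\end{abstract}

\maketitle

\section{Introduction}

A log resolution of a klt singularity carries two natural line bundles without higher direct images. One is the structure sheaf, since klt singularities are rational. The other comes from the round-up of the discrepancy divisor and is covered by Kawamata-Viehweg vanishing. The second statement extends to all pairs, however singular, as local vanishing for multiplier ideals. The first has been extended as far as log canonical pairs.

To state these extensions, let $(X,\Delta)$ be a pair and $\pi:Y\to X$ a log resolution. Write
\[
K_Y+\Theta=\pi^*(K_X+\Delta),\qquad \rdown\Theta=N-P,
\]
where $N$ and $P$ are effective and have no common components. We call $N$ the \emph{non-klt divisor}. Local vanishing says that $R^i\pi_*\sO_Y(P-N)=0$ for $i>0$, and $\pi_*\sO_Y(P-N)$ is the multiplier ideal $\sJ(X,\Delta)$. Kov\'acs \cite[1.2]{Kov11} proved that if $(X,\Delta)$ is $\bQ$-factorial and log canonical, then $P$ may be left out:
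\[
R^i\pi_*\sO_Y(-N)=0\quad\text{for }i>0.
\]
Fujino \cite{Fuj12} removed the $\bQ$-factoriality assumption; see also \cite{Cho13}. Park \cite{Par23} proved a variant in which $N$ is replaced by the whole reduced preimage of the non-klt locus, and Ajit and Bhutani \cite{AB26} obtained a version for excellent threefolds. In all of these statements the pair is log canonical.

The aim of this article is to remove the log canonical hypothesis, and to determine which divisors may take the place of $P$. The contents are as follows.

Section~\ref{sec:background} collects the results that we quote. In section~\ref{sec:balanced} we single out a class of Weil divisors whose cohomology is unchanged by the minimal model program, and in section~\ref{sec:rounding} we use them to compare different roundings of a real divisor. Section~\ref{sec:db} deals with the \emph{reduced} non-klt divisor, for which there is an exact criterion.

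\begin{thm}\label{intro:db}
Let $(X,\Delta)$ be any pair, $Z$ its reduced non-klt locus, and $\pi:Y\to X$ a log resolution. Then
\[
\R\pi_*\sO_Y(-N_\red)\simeq\Om_{X,Z}.
\]
In particular, $R^i\pi_*\sO_Y(-N_\red)=0$ for all $i>0$ if and only if $(X,Z)$ is a DB pair.
\end{thm}

The corresponding formula with $(\pi^{-1}Z)_\red$ in place of the usually smaller divisor $N_\red$ is due to Park \cite{Par23}, who only needs $X\setminus Z$ to have rational singularities.

The main result is proved in section~\ref{sec:vanishing}. It says that once $N$ is given its multiplicities, no hypothesis on the singularities is needed. Call $\pi$ \emph{separating} if $P$ is disjoint from $N-N_\red$, that is, if no component of $\Theta$ with negative coefficient meets one with coefficient at least $2$. Every log resolution of a log canonical pair is separating. For an arbitrary pair, every log resolution is dominated by a separating one (Lemma~\ref{lem:separate}). Let $a(E)=1-\coeff_E\Theta$ denote the log discrepancy of a prime divisor $E\subset Y$.

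\begin{thm}\label{intro:main}
Let $(X,\Delta)$ be any pair and $\pi:Y\to X$ a separating log resolution. Then
\[
R^i\pi_*\sO_Y(-N)=0\quad\text{for }i>0.
\]
More generally, for every real number $0\le t<1$,
\[
\R\pi_*\sO_Y\Bigl(\sum_{E\subseteq P}\rdown{t\,a(E)}E-N\Bigr)\simeq\sJ(X,\Delta).
\]
\end{thm}

For log canonical pairs the case $t=0$ is the theorem of Kov\'acs and Fujino. For $t$ close to $1$ the sum equals $P$, and one recovers local vanishing. It was noted in \cite{Kov11} that these two statements are of dual forms; they now appear as the two ends of one family. Theorem~\ref{thm:vanishing} is a stronger version, in which $\pi$ need not be birational and $-(K_Y+\Theta)$ need only be nef and big over $X$. This is the setting of the Koll\'ar-Shokurov connectedness theorem \cite[17.4]{Kol92}.

The result is sharp in two ways. On a log resolution that is not separating, $R^1\pi_*\sO_Y(-N)$ still vanishes, but $R^2\pi_*\sO_Y(-N)$ may not, even if $X$ is smooth and no coefficient of $\Theta$ exceeds $2$ (Example~\ref{ex:separating}). Moreover, up to the choice of rounding at integers, our family exhausts the vanishing theorems for log canonical pairs in which the coefficient of $E$ is a fixed function of $a(E)$ (Theorem~\ref{thm:converse}).

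\begin{notation}\label{notation}
We work over $\bC$, and varieties are irreducible. Divisors have real coefficients unless they are called \emph{integral}. We write $D=D^+-D^-$, where $D^\pm$ are effective without common components, and $\equiv_X$ for numerical equivalence over $X$. If $\pi:Y\to X$ is proper and surjective, a divisor on $Y$ is \emph{$\pi$-exceptional} if the image of its support has codimension at least $2$ in $X$.

A \emph{pair} $(X,\Delta)$ is a normal variety with an effective divisor such that $K_X+\Delta$ is $\bR$-Cartier. The coefficients of $\Delta$ may exceed $1$. A \emph{log resolution} is a proper birational morphism $\pi:Y\to X$ such that $Y$ is smooth, $\exc(\pi)$ is a divisor, and $\exc(\pi)+\pi^{-1}_*\Delta$ has simple normal crossing (snc) support. An \emph{snc pair} $(Y,B)$ is a smooth variety with a divisor that has snc support and coefficients in $[0,1]$. Other terminology follows \cite{KM98}.

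Let $g:V\to W$ be a proper birational morphism of normal varieties and let $D$, $D_W$ be integral divisors on $V$, $W$. The \emph{equality} $\R g_*\sO_V(D)=\sO_W(D_W)$ means that $R^ig_*\sO_V(D)=0$ for $i>0$ and that $g_*\sO_V(D)=\sO_W(D_W)$ as subsheaves of the function field. Such equalities are compatible with the inclusions of sheaves given by inequalities of divisors.
\end{notation}

\section{Klt pairs and DB pairs}\label{sec:background}

The next theorem lists what we need from birational geometry. For real coefficients see also \cite[\S3]{BCHM10} and \cite{Fuj17}.

\begin{thm}\label{thm:facts}
Let $(V,\Gamma)$ be a $\bQ$-factorial klt pair of dimension $n$ and $D$ an integral divisor on $V$.
\begin{enumerate}
\item\label{f:kv} If $f:V\to W$ is proper and surjective and $D-(K_V+\Gamma)$ is $f$-nef and $f$-big, then $R^if_*\sO_V(D)=0$ for $i>0$ \cite[1-2-5, 1-2-6]{KMM87}. Bigness is automatic when $f$ is birational.
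\item\label{f:cm} The sheaf $\sO_V(D)$ is Cohen-Macaulay \cite[5.25]{KM98}. Hence, by Grothendieck duality, for every proper morphism $f:V\to W$,
\[
\RHom(\R f_*\sO_V(D),\omega_W^\bullet)\simeq\R f_*\sO_V(K_V-D)[n].
\]
\item\label{f:mmp} Suppose that $V$ is projective over a normal affine variety $X$ and $\Gamma$ is big over $X$. Then some $(K_V+\Gamma)$-minimal model program (MMP) over $X$ terminates, either with a Mori fiber space or with a model on which the transform of $K_V+\Gamma$ is semiample over $X$ \cite[1.4.2, 3.9.2]{BCHM10}.
\item\label{f:acc} There is a number $\delta_n>0$, depending only on $n$, such that $(V,S)$ is log canonical for every reduced divisor $S$ with $(1-\delta_n)S\le\Gamma$. This follows from the ascending chain condition for log canonical thresholds \cite[1.1]{HMX14}.
\end{enumerate}
\end{thm}

We will also use the \emph{negativity lemma} \cite[3.39]{KM98}: if $f$ is a proper birational morphism of normal varieties and $Q$ is an $f$-nef $\bR$-Cartier divisor with $f_*Q\le0$, then $Q\le0$ and $\supp Q$ is a union of fibers of $f$.

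A \emph{reduced pair} $(V,T)$ is a variety with a reduced closed subscheme, and a morphism $h:(V,T)\to(V',T')$ is required to satisfy $h(T)\subseteq T'$. The zeroth graded piece of the Deligne-Du~Bois complex of $(V,T)$ is denoted by $\Om_{V,T}$. One calls $(V,T)$ a \emph{DB pair} if the natural map $\sI_T\to\Om_{V,T}$ is an isomorphism in the derived category \cite[3.13]{Kov11}.

\begin{thm}\label{thm:dbfacts}
Reduced pairs have the following properties.
\begin{enumerate}
\item\label{d:fun} A morphism $h:(V,T)\to(V',T')$ induces, functorially, a map $\Om_{V',T'}\to\R h_*\Om_{V,T}$ compatible with $\sI_{T'}\to\R h_*\sI_T$ \cite[3.15]{Kov11}.
\item\label{d:exc} This map is an isomorphism if $h$ is projective, $T=(h^{-1}T')_\red$, and $h$ is an isomorphism over $V'\setminus T'$ \cite[4.11]{DB81}.
\item\label{d:lc} If $T$ is a reduced divisor and $(V,T)$ is log canonical, then it is a DB pair \cite{KK10}, \cite[5.3]{Kov11}.
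\item\label{d:split} If $\sI_T\to\Om_{V,T}$ has a left inverse, then $(V,T)$ is a DB pair \cite[5.4]{Kov11}.
\end{enumerate}
\end{thm}

The following consequence is well known, cf.\ \cite[3.2]{FL22}.

\begin{lem}\label{lem:descent}
Let $h:(V,T)\to(V',T')$ be a proper morphism of reduced pairs. Assume that $(V,T)$ is a DB pair and that $\sI_{T'}\to\R h_*\sI_T$ is an isomorphism. Then $\Om_{V',T'}\to\R h_*\Om_{V,T}$ is an isomorphism.
\end{lem}

\begin{proof}
The composition $\sI_{T'}\to\Om_{V',T'}\to\R h_*\Om_{V,T}$ is an isomorphism by \ref{d:fun}. The first map is then an isomorphism by \ref{d:split}, and hence so is the second.
\end{proof}

\section{Balanced divisors}\label{sec:balanced}

In this section $(V,\Gamma)$ is a $\bQ$-factorial klt pair of dimension $n$ and $f:V\to X$ is a projective morphism to a normal affine variety.

\begin{defn}\label{def:balanced}
An integral divisor $D$ on $V$ is \emph{balanced} for $(V,\Gamma)$ if
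\[
D\equiv_X t(K_V+\Gamma)-C\qquad\text{for some }0<t<1\text{ and }0\le C\le\Gamma.
\]
In that case $K_V-D\equiv_X(1-t)(K_V+\Gamma)-(\Gamma-C)$ is balanced as well.
\end{defn}

The limiting case $t=0$ corresponds to the divisors studied by Koll\'ar in \cite{Kol11}. The proof below combines vanishing with duality, as in that paper and in the usual proof that klt singularities are rational \cite[5.22]{KM98}. For a related use of duality on the two sides of a flip see \cite{Yeu19}.

\begin{prop}\label{prop:step}
Let $D$ be balanced for $(V,\Gamma)$ and let $g:V\to W$ be the contraction of a $(K_V+\Gamma)$-negative extremal ray over $X$.
\begin{enumerate}
\item\label{s:fib} If $\dim W<n$, then $\R g_*\sO_V(D)=0$.
\item\label{s:bir} If $g$ is birational, then $\R g_*\sO_V(D)=\sO_W(g_*D)$.
\item\label{s:flip} If $g$ is small, $g^+:V^+\to W$ is its flip, and $D_{V^+}$ is the strict transform of $D$, then $\R g^+_*\sO_{V^+}(D_{V^+})=\sO_W(g_*D)$.
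\end{enumerate}
\end{prop}

\begin{proof}
The pair $(V,\Gamma-C)$ is klt and
\[
D-(K_V+\Gamma-C)\equiv_X-(1-t)(K_V+\Gamma)
\]
is $g$-ample. By \ref{f:kv}, $\R g_*\sO_V(D)$ is a sheaf $\sF$ in degree $0$. As $K_V-D$ is balanced, $\R g_*\sO_V(K_V-D)$ is likewise a sheaf $\sG$. By \ref{f:cm},
\[
\RHom(\sF,\omega_W^\bullet)\simeq\sG[n]\quad\text{and}\quad\RHom(\sG,\omega_W^\bullet)\simeq\sF[n].
\]
The left hand sides have no cohomology in degrees below $-\dim W$, which proves \ref{s:fib}. If $g$ is birational, the first isomorphism and local duality show that the torsion-free sheaf $\sF$ is Cohen-Macaulay, and hence reflexive. It agrees with $\sO_W(g_*D)$ in codimension one, so \ref{s:bir} follows.

In \ref{s:flip} the equality in degree $0$ holds because $g^+$ is small. To prove vanishing we may assume that $W$ is affine. Since $V^+$ is $\bQ$-factorial of relative Picard number one over $W$, either $D_{V^+}$ or $-D_{V^+}$ is $g^+$-nef.

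Suppose that $D_{V^+}$ is $g^+$-nef. As $-(K_V+\Gamma)$ is ample, there is a divisor $\Lambda\ge\Gamma$ with $(V,\Lambda)$ klt and $K_V+\Lambda\sim_\bR0$. The pair $(V^+,\Lambda_{V^+})$ given by the strict transform is crepant to $(V,\Lambda)$. So it is klt with $K_{V^+}+\Lambda_{V^+}\sim_\bR0$, and \ref{f:kv} applies to $D_{V^+}$.

Suppose that $-D_{V^+}$ is $g^+$-nef. Applying \ref{f:kv} to $(V^+,0)$, and \ref{s:bir} to $K_V-D$, we obtain
\[
\R g^+_*\sO_{V^+}(K_{V^+}-D_{V^+})=\sO_W(K_W-g_*D)=\sG.
\]
Then \ref{f:cm} on $V^+$ gives $\R g^+_*\sO_{V^+}(D_{V^+})\simeq\RHom(\sG,\omega_W^\bullet)[-n]\simeq\sF$, which is a sheaf in degree $0$.
\end{proof}

\begin{cor}\label{cor:mmp}
Let $V\dashrightarrow V'$ be a finite sequence of divisorial contractions and flips of a $(K_V+\Gamma)$-MMP over $X$, and let $f':V'\to X$ be the induced morphism. If $D$ is balanced for $(V,\Gamma)$, then its transform $D'$ is balanced for $(V',\Gamma')$ and
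\[
\R f_*\sO_V(D)\simeq\R f'_*\sO_{V'}(D').
\]
If $(V',\Gamma')$ is a Mori fiber space over $X$, then both sides are zero.

If $D_1\le D_2$ are balanced for klt pairs $(V,\Gamma_1)$ and $(V,\Gamma_2)$ respectively, where $\Gamma_1\equiv_X\Gamma_2\equiv_X\Gamma$, then the same conclusions hold for $D_1$ and $D_2$, compatibly with the inclusion $\sO_V(D_1)\subseteq\sO_V(D_2)$.
\end{cor}

\begin{proof}
By the contraction theorem, each step preserves numerical equivalence over $X$. Hence balanced divisors remain balanced, and the given sequence is also an MMP for $K_V+\Gamma_1$ and for $K_V+\Gamma_2$. Now apply Proposition~\ref{prop:step} to each step. The compatibility was noted in (\ref{notation}).
\end{proof}

\section{Rounding along exceptional divisors}\label{sec:rounding}

\subsection{Admissible blow-ups}

Let $(Y,B)$ be an snc pair. A morphism $g:Y'\to Y$ is \emph{admissible} if it is a composition of blow-ups of smooth irreducible centers of codimension at least $2$, each having simple normal crossings with the strict transform of $B$ together with the earlier exceptional divisors. For such $g$ we write
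\[
B'=g^{-1}_*B+\exc(g),\qquad K_{Y'}+B'=g^*(K_Y+B)+\Xi.
\]
Then $(Y',B')$ is an snc pair, and $\Xi$ is effective and $g$-exceptional. If $Y$ is proper over an affine variety $X$, then by Chow's lemma and principalization \cite[3.35]{Kol07} there is an admissible $g$ such that $Y'$ is projective over $X$. We may also require that a given nonzero ideal sheaf on $Y$ becomes invertible on $Y'$.

The next lemma extends the computation behind \cite[6.5.1]{Kov11}.

\begin{lem}\label{lem:blowup}
Let $g$ be admissible, $0<t<1$, $D$ an integral divisor on $Y$, and $0\le C\le B$ a divisor whose support contains $\rdown B$. Put
\[
\Phi=g^*(D+C)+t\,\Xi,\qquad D'=g^{-1}_*D+\sum_{F\subseteq\exc(g)}\bigl(\rup{\coeff_F\Phi}-1\bigr)F.
\]
Then $\R g_*\sO_{Y'}(D')=\sO_Y(D)$.
\end{lem}

\begin{proof}
First let $g$ be a single blow-up, with center of codimension $r$ and exceptional divisor $F$. Let $b$ and $c$ be the multiplicities of $B$ and $C$ along the center. Then $0\le c\le b\le r$ and $\Xi=(r-b)F$. If $b=r$, then the center lies in $\rdown B$, so $c>0$. Thus $0<c+t(r-b)\le r$ in every case. It follows that $D'=g^*D+kF$ with $0\le k\le r-1$, and in this range $\R g_*\sO_{Y'}(kF)=\sO_Y$.

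Furthermore, $C'=\Phi-D'$ equals $g^{-1}_*C+c'F$ with $0<c'\le1$. So $(Y',B',D',C')$ satisfies the hypotheses again, and the general case follows by induction.
\end{proof}

\subsection{Nef divisors and exceptional divisors}

We need a quantitative variant of Shokurov's negativity lemma for fibrations, cf.\ \cite[3.3]{Bir12}.

\begin{lem}\label{lem:negativity}
Let $\pi:Y\to X$ be a proper surjective morphism from a smooth variety to an affine variety, and $g:Y'\to Y$ a projective birational morphism with $Y'$ smooth and projective over $X$. Let $A$ and $H\ge0$ be divisors on $Y$ such that $A^+$ is $\pi$-exceptional. For each integer $j\ge1$ let $p_j:Y_j\to Y$ be a projective birational morphism from a smooth variety that factors through $g$, and let $Q_j$ be a divisor on $Y_j$ that is nef over $X$ and satisfies $p_{j*}Q_j\le A+\frac1jH$. Then there is a divisor $H_0$ on $Y$ such that
\[
Q_j\le p_j^*\bigl(-A^-+\tfrac1jH_0\bigr)\quad\text{for all }j.
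\]
\end{lem}

\begin{proof}
By the negativity lemma, $Q_j\le p_j^*p_{j*}Q_j$. It is therefore enough to find, for each component $E$ of $A^+$, a constant $c_E$ with $\coeff_Ep_{j*}Q_j\le c_E/j$ for all $j$; then $H_0=H+\sum c_EE$ works. We may assume that $A^+\neq0$, so $\dim X\ge2$.

Let $V\subseteq Y'$ be the intersection of $\dim Y-\dim X$ very general hyperplane sections, with $V=Y'$ if this number is zero. Let $V_j\subseteq Y_j$ be its preimage. There are only countably many $j$, so by Bertini's theorem we may assume that $V$ and all $V_j$ are smooth and irreducible, and are not contained in any of the divisors restricted to them below. The morphism $V\to X$ is surjective and generically finite. Moreover, $V$ meets $g^{-1}_*E$ in a nonempty reduced divisor. Fix a component $T$ of it. By generality, each $Y_j\to Y'$ is an isomorphism over the generic point of $T$, and no component of $Q_j$ other than the transform of $E$ passes through that point. Hence
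\[
\coeff_T(Q_j|_{V_j})=\coeff_Ep_{j*}Q_j.
\]

The divisor $(g^*H)|_V$ does not dominate $X$. So there is a nonzero regular function $\varphi$ on $X$ with $(g^*H)|_V\le\Div_V\varphi$. From $Q_j\le p_j^*(A^++\frac1jH)$ we obtain
\[
Q_j|_{V_j}-\tfrac1j\Div_{V_j}\varphi\le(p_j^*A^+)|_{V_j}.
\]
The left hand side is nef over $X$. The right hand side is contracted by the birational morphism in the Stein factorization of $V_j\to X$. By the negativity lemma the left hand side is $\le0$, so we may take $c_E=\ord_T(\varphi|_V)$.
\end{proof}

\subsection{Comparison of roundings}

\begin{thm}\label{thm:rounding}
Let $(Y,B)$ be an snc pair and $\pi:Y\to X$ a proper surjective morphism. Let $A$ be a divisor on $Y$ such that $A-(K_Y+B)$ is $\pi$-nef and $A^+$ is $\pi$-exceptional. Let $0<t<1$ and let $D_1,D_2$ be integral divisors with
\[
tA-B\le D_1\le D_2\le tA\qquad\text{and}\qquad\supp(D_2-D_1)\subseteq\supp A^+.
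\]
Then $\R\pi_*\sO_Y(D_1)\to\R\pi_*\sO_Y(D_2)$ is an isomorphism.
\end{thm}

\begin{proof}
By Stein factorization and localization we may assume that $X$ is normal and affine. Throughout the proof $k\in\{1,2\}$.

\emph{Step 1: a projective model.} Choose an admissible $g:Y'\to Y$ with $Y'$ projective over $X$. Put $A'=g^*A+\Xi$. Then
\[
M=A'-(K_{Y'}+B')=g^*(A-K_Y-B)
\]
is nef over $X$. For $0<\varepsilon<1$ let $C_k=(1-\varepsilon)(tA-D_k)+\varepsilon B$, so that $\varepsilon B\le C_k\le B$. Lemma~\ref{lem:blowup}, applied to $D_k$ and $C_k$, produces integral divisors $D_k'$ with $\R g_*\sO_{Y'}(D'_k)=\sO_Y(D_k)$. The divisors $\Phi$ of that lemma are
\[
\Phi_k=tA'+\varepsilon g^*(D_k+B-tA).
\]
Since $\Phi_2-\Phi_1=\varepsilon g^*(D_2-D_1)$, the divisor $D_2'-D_1'$ is effective and supported in $g^*A^+$. For a real number $x$ and all sufficiently small $\eta\ge0$ one has $x-1\le\rup{x+\eta}-1\le x$. We may therefore fix $\varepsilon$ so small that
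\[
C_k'=tA'-D_k'\quad\text{satisfies}\quad0\le C_k'\le B'.
\]
It remains to show that $\R(\pi g)_*\sO_{Y'}(D'_1)\to\R(\pi g)_*\sO_{Y'}(D'_2)$ is an isomorphism.

\emph{Step 2: the divisors $D'_k$ are balanced.} Fix an effective ample divisor $H$ on $Y'$, and let $j\ge1$. For small $\eta>0$, depending on $j$, the divisors
\[
\eta C_k'+\tfrac tjH\qquad\text{and}\qquad\eta(B'-C_k')+M+\tfrac{1-t}jH
\]
are ample. Choose general effective divisors $L_k$ and $L_k'$ that are $\bR$-linearly equivalent to them, in this order, so that $(Y',\Gamma_k)$ is klt for $\Gamma_k=(1-\eta)B'+L_k+L_k'$. Then $\Gamma_k$ is big over $X$, and
\[
K_{Y'}+\Gamma_k\equiv_XA'+\tfrac1jH,\qquad D_k'\equiv_Xt(K_{Y'}+\Gamma_k)-\bigl((1-\eta)C_k'+L_k\bigr).
\]
Thus $D'_k$ is balanced for $(Y',\Gamma_k)$, and $\Gamma_1\equiv_X\Gamma_2$.

\emph{Step 3: running the MMP.} For each $j$ choose a terminating $(K_{Y'}+\Gamma_1)$-MMP $Y'\dashrightarrow W_j$ over $X$, as in \ref{f:mmp}. If one of them ends with a Mori fiber space, then both complexes are zero by Corollary~\ref{cor:mmp}. So assume that for every $j$ the transform of $A'+\frac1jH$ on $W_j$ is nef over $X$. Let $Q_j$ be its pull-back to a common resolution $Y_j$ of $Y'$ and $W_j$, with $q_j:Y_j\to Y'$ projective. Every step of the MMP is negative for $A'+\frac1jH$, so
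\[
Q_j\le q_j^*\bigl(A'+\tfrac1jH\bigr),
\]
with equality along the divisors that are not contracted on $W_j$. In particular $(gq_j)_*Q_j\le A+\frac1jg_*H$. Let $H_0$ be the divisor provided by Lemma~\ref{lem:negativity}. If a prime divisor $F\subset Y'$ is not contracted on $W_j$, then
\[
\coeff_F\bigl(g^*A+\Xi+\tfrac1jH\bigr)\le\coeff_Fg^*\bigl(-A^-+\tfrac1jH_0\bigr),
\]
and hence $\coeff_Fg^*A^+\le\frac1j\coeff_Fg^*H_0$. It follows that for $j\gg0$ every component of $g^*A^+$ is contracted. Then $D_1'$ and $D_2'$ have the same transform on $W_j$, and Corollary~\ref{cor:mmp} finishes the proof.
\end{proof}

\section{DB pairs and the non-klt locus}\label{sec:db}

Let $(X,\Delta)$ be a pair with reduced non-klt locus $Z$, let $\pi:Y\to X$ be a log resolution, and put $S=N_\red$. Then $\pi(S)=Z$ and $\pi_*\sO_Y(-S)=\sI_Z$. The following is therefore a more precise form of Theorem~\ref{intro:db}.

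\begin{thm}\label{thm:db}
The natural map $\Om_{X,Z}\to\R\pi_*\Om_{Y,S}\simeq\R\pi_*\sO_Y(-S)$ is an isomorphism.
\end{thm}

The proof runs an MMP until $S$ becomes the full preimage of $Z$. This device is familiar from the construction of Koll\'ar components \cite[Lemma~1]{Xu14}.

\begin{proof}
We may assume that $X$ is affine. Given a proper morphism of reduced pairs $f:(V,T)\to(X,Z)$, call $(V,T)$ \emph{good} if $\Om_{X,Z}\to\R f_*\Om_{V,T}$ is an isomorphism. If two such pairs are related by a morphism over $X$ as in Lemma~\ref{lem:descent}, then one is good if and only if the other is. We must show that $(Y,S)$ is good.

Let $B$ have coefficient $1$ along the components of $S$ and of $\exc(\pi)$, and agree with $\Theta$ elsewhere. Then $(Y,B)$ is an snc pair. Put
\[
A=B-\Theta=\sum_{F\subseteq\rdown B}a(F)F.
\]

\emph{Step 1: changing the resolution.} Let $g:Y'\to Y$ be admissible. Then $\pi g$ is a log resolution, and the divisors attached to it in the same way are $B'$ and $A'=g^*A+\Xi$. Let $S'$ be its reduced non-klt divisor. Choose $0<t<1$ so that all coefficients of $tA'$ have absolute value less than $1$. Lemma~\ref{lem:blowup} applies to $D=-S$ and $C=tA+S$. It gives $\Phi=tA'$ and $D'=-S'$, so $\R g_*\sO_{Y'}(-S')=\sO_Y(-S)$. Hence $(Y,S)$ is good if and only if $(Y',S')$ is. We may thus assume that $\pi$ is projective and that $\sI_Z\cdot\sO_Y=\sO_Y(-F_Z)$ for a divisor $F_Z$. Note that $S\subseteq\supp F_Z\subseteq\rdown B$.

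\emph{Step 2: changing the boundary.} If $Z\ne\emptyset$, let $\varphi$ be a general linear combination of generators of $\sI_Z$. Then $\Div_Y\varphi-F_Z$ is a general member of a base point free linear system. Replace $\Delta$ by $\Delta+\varepsilon\Div_X\varphi$ with $0<\varepsilon\ll1$. The morphism $\pi$ is still a log resolution, and $S$ and $Z$ are unchanged. So we may assume that $a(F)<0$ for every component $F$ of $S$.

\emph{Step 3: running the MMP.} Choose $0<t<1$ so that all coefficients of $tA$ have absolute value less than $1$. By Step 2, the coefficients of $tA+S$ along $\rdown B$ lie in the open interval $(0,1)$. For $0<\delta<\delta_{\dim X}$ put
\[
\Gamma=B-\delta\rdown B,\qquad L=A-\delta\rdown B,\qquad C=tL+S.
\]
Fix $\delta$ so small that $0\le C\le\Gamma$ and $\supp L^-=S$. The pair $(Y,\Gamma)$ is klt, $L^+$ is $\pi$-exceptional, and
\[
K_Y+\Gamma=\pi^*(K_X+\Delta)+L.
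\]
In particular $-S=tL-C$ is balanced for $(Y,\Gamma)$.

Let $Y=Y_0\dashrightarrow\dots\dashrightarrow Y_m$ be a terminating $(K_Y+\Gamma)$-MMP over $X$, and denote transforms on $Y_i$ by the subscript $i$. Since $(1-\delta)S_i\le\Gamma_i$, each $(Y_i,S_i)$ is log canonical by \ref{f:acc}, and hence a DB pair by \ref{d:lc}. Write a step of the MMP as $Y_i\to W\leftarrow Y_{i+1}$, where the second map is the identity in the divisorial case, and let $S_W$ be the push-forward of $S_i$. By Proposition~\ref{prop:step}, the derived direct images of both $\sI_{S_i}$ and $\sI_{S_{i+1}}$ equal $\sI_{S_W}$. In particular both maps are morphisms of pairs to $(W,S_W)$, and Lemma~\ref{lem:descent} applies to them. It now suffices to show that $(Y_m,S_m)$ is good.

\emph{Step 4: the last model.} The morphism $\mu:Y_m\to X$ is birational, so $Y_m$ is not a Mori fiber space over $X$, and $L_m$ is semiample over $X$. As $\mu_*L_m\le0$, the negativity lemma shows that $L_m\le0$ and that $S_m=\supp L_m$ is a union of fibers. The equality $K_{Y_m}+\Gamma_m=\mu^*(K_X+\Delta)+L_m$ shows that $(X,\Delta)$ is klt outside $\mu(S_m)$. Since also $\mu(S_m)\subseteq Z$, we conclude that $S_m=(\mu^{-1}Z)_\red$.

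Let $Y_m\xrightarrow{h}X'\xrightarrow{\nu}X$ be the factorization through the ample model of $L_m$, and let $Z'=(\nu^{-1}Z)_\red=h(S_m)$. Over $X\setminus Z$ we have $L_m=0$, so $\nu$ is an isomorphism there. By \ref{d:exc}, $(X',Z')$ is good. Finally,
\[
-S_m-(K_{Y_m}+\Gamma_m-C_m)\equiv_X-(1-t)L_m
\]
is numerically trivial over $X'$. By \ref{f:kv}, $\R h_*\sI_{S_m}\simeq h_*\sI_{S_m}=\sI_{Z'}$. Hence $(Y_m,S_m)$ is good by Lemma~\ref{lem:descent}.
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

\subsection{The general theorem}

Let $Y$ be a smooth variety and $\Theta$ any divisor on $Y$ with snc support. As before, write $\rdown\Theta=N-P$ and $a(E)=1-\coeff_E\Theta$. The components of $N$ are the prime divisors with $a(E)\le0$. The components of $P$ are those with $a(E)>1$, and for them $\coeff_EP=\rup{a(E)}-1$.

\begin{defn}\label{def:proportional}
An integral divisor $G$ with $0\le G\le P$ is \emph{proportional} if there is a number $t\in[0,1]$ such that
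\[
t\,a(E)-1\le\coeff_EG\le t\,a(E)\quad\text{for every component $E$ of $P$.}
\]
For instance, $0$, $P$, and $\sum_{E\subseteq P}\rdown{t\,a(E)}E$ for $0\le t<1$ are proportional.
\end{defn}

\begin{thm}\label{thm:vanishing}
Let $\pi:Y\to X$ be a proper surjective morphism such that $-(K_Y+\Theta)$ is $\pi$-nef. Assume that $P$ is $\pi$-exceptional and disjoint from $N-N_\red$. Then for every proportional divisor $G$ the natural maps
\[
\R\pi_*\sO_Y(-N)\to\R\pi_*\sO_Y(G-N)\to\R\pi_*\sO_Y(P-N)
\]
are isomorphisms. If $-(K_Y+\Theta)$ is also $\pi$-big, then
\[
R^i\pi_*\sO_Y(G-N)=0\quad\text{for }i>0.
\]
\end{thm}

\begin{proof}
Since $P-N-(K_Y+\{\Theta\})=-(K_Y+\Theta)$, the last statement follows from the first and \ref{f:kv}. As $P$ is proportional, it suffices to prove that the left map is an isomorphism for every proportional $G$. We use induction on the sum of the coefficients of $G$, the case $G=0$ being trivial.

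Let $G\ne0$ be proportional with parameter $t$. Choose a component $E$ of $P$ for which
\[
s=\frac{\coeff_EG}{a(E)}
\]
is maximal. Then $0<s\le t$, and $s<1$ because $G\le P$. Every component $F$ of $P$ satisfies
\[
s\,a(F)-1\le t\,a(F)-1\le\coeff_FG\le s\,a(F),
\]
with equality on the right for $F=E$. Hence $G$ and $G-E$ are both proportional with parameter $s$. By the induction hypothesis it is enough to prove that $\R\pi_*\sO_E(G-N)=0$.

Let $B$ have coefficient $1$ along the components of $N+P$, and agree with $\Theta$ elsewhere. Then $(Y,B)$ is an snc pair. Put
\[
A=B-\Theta=\sum_{F\subseteq N+P}a(F)F,\qquad D=G+\sum_{F\subseteq N}\bigl(\rup{s\,a(F)}-1\bigr)F.
\]
Then $A-(K_Y+B)=-(K_Y+\Theta)$ is $\pi$-nef, $\supp A^+=\supp P$, and
\[
sA-B\le D-E\le D\le sA.
\]
By Theorem~\ref{thm:rounding}, $\R\pi_*\sO_E(D)=0$.

A component $F$ of $N$ that meets $E$ has coefficient $1$ in $N$ by hypothesis. For such $F$ we have $-1<a(F)\le0$, and hence $\rup{s\,a(F)}-1=-1$. Thus $D=G-N$ in a neighborhood of $E$. Therefore $\sO_E(G-N)\simeq\sO_E(D)$, which completes the proof.
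\end{proof}

The connectedness theorem comes from the surjectivity of $\pi_*\sO_Y\to\pi_*\sO_N$. Taking $G=0$ gives its counterpart in higher degrees.

\begin{cor}\label{cor:connected}
In the situation of Theorem~\ref{thm:vanishing}, assume that $-(K_Y+\Theta)$ is $\pi$-big. Then $R^i\pi_*\sO_Y\to R^i\pi_*\sO_N$ is an isomorphism for every $i>0$.\qed
\end{cor}

\subsection{Log resolutions of arbitrary pairs}

From now on $\pi:Y\to X$ is a log resolution of a pair $(X,\Delta)$, and $K_Y+\Theta=\pi^*(K_X+\Delta)$.

\begin{lem}\label{lem:separate}
There is a sequence $g:Y'\to Y$ of blow-ups of codimension two strata of the total transform of $\supp\Theta$ such that $\pi g$ is a separating log resolution.
\end{lem}

\begin{proof}
Call an ordered pair $(E,F)$ of prime divisors \emph{bad} if $E\cap F\ne\emptyset$, $a(E)>1$, and $a(F)\le-1$. Its \emph{weight} is $a(E)-a(F)>2$. A log resolution is separating exactly when there are no bad pairs.

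Suppose that all weights are at most $w$, and blow up $E\cap F$ for a bad pair of weight greater than $w-1$. The strict transforms of $E$ and $F$ are disjoint. The new divisors are disjoint from one another, and each new divisor $T$ has $a(T)=a(E)+a(F)$. So
\[
a(F)+1<a(T)\le a(E)-1.
\]
If $(T,F')$ is bad, then $(E,F')$ was bad, and if $(E',T)$ is bad, then $(E',F)$ was bad. In both cases the new pair has weight at most $w-1$. Thus the number of bad pairs of weight greater than $w-1$ drops, and after finitely many steps all weights are at most $w-1$. Repeating this removes all bad pairs.
\end{proof}

The next corollary contains Theorem~\ref{intro:main}.

\begin{cor}\label{cor:main}
Let $(X,\Delta)$ be any pair and $\pi:Y\to X$ a log resolution.
\begin{enumerate}
\item\label{c:sep} If $\pi$ is separating, then $\R\pi_*\sO_Y(G-N)\simeq\sJ(X,\Delta)$ for every proportional $G$.
\item\label{c:rat} If $\pi$ is separating and $X$ has rational singularities, then $\R\pi_*\sO_N\simeq\sO_X/\sJ(X,\Delta)$.
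\item\label{c:one} $R^1\pi_*\sO_Y(-N)=0$, whether or not $\pi$ is separating.
\end{enumerate}
\end{cor}

\begin{proof}
The divisor $P$ is $\pi$-exceptional because $\Delta\ge0$, and $-(K_Y+\Theta)$ is $\pi$-nef and $\pi$-big. So \ref{c:sep} is a special case of Theorem~\ref{thm:vanishing}. Its case $G=0$ implies \ref{c:rat}.

For \ref{c:one}, take $g$ as in Lemma~\ref{lem:separate}, and let $\Theta'$ and $N'$ be the divisors attached to $\pi g$. We have $g_*\sO_{Y'}(-\rdown{\Theta'})=\sO_Y(-\rdown\Theta)$ by \cite[9.2.19]{Laz04}, and $\sO_{Y'}(-N')=\sO_{Y'}\cap\sO_{Y'}(-\rdown{\Theta'})$. Hence $g_*\sO_{Y'}(-N')=\sO_Y(-N)$. By the Leray spectral sequence, $R^1\pi_*\sO_Y(-N)$ injects into $R^1(\pi g)_*\sO_{Y'}(-N')=0$.
\end{proof}

Combining this with Theorem~\ref{thm:db} gives a numerical condition under which the vanishing theorem of \cite{Kov11} holds in its original, reduced form.

\begin{cor}\label{cor:two}
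Suppose that on some log resolution of $(X,\Delta)$ all coefficients of $\Theta$ are less than $2$. Then on every log resolution
\[
R^i\pi_*\sO_Y(-N_\red)=0\quad\text{for }i>0.
\]
\end{cor}

\begin{proof}
On the given resolution $N=N_\red$, so there the vanishing follows from \ref{c:sep}. By Theorem~\ref{thm:db} these sheaves do not depend on the resolution.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:quartic}
The coefficient $2$ cannot be allowed in Corollary~\ref{cor:two}. Let $X$ be the affine cone over a smooth plane quartic $E$, let $\Delta=0$, and let $\pi$ be the blow-up of the vertex. Then $\Theta=2E$ and
\[
R^1\pi_*\sO_Y(-E)\simeq\bigoplus_{m\ge1}H^1(E,\sO_E(m))=H^1(E,\omega_E)\ne0.
\]
\end{example}

\begin{example}\label{ex:separating}
The separation hypothesis cannot be dropped from Theorem~\ref{intro:main}. Let $V\to\bA^2$ be the blow-up of the origin, followed by the blow-up of a point on the exceptional curve. The exceptional curves $C_1,C_2\subset V$ satisfy $C_1^2=-2$ and $K_V=C_1+2C_2$. Let $X=\bA^2\times\bA^1$ and $\Delta=2H$, where $H=\bA^2\times\{0\}$. Let $Y$ be the blow-up of $V\times\bA^1$ along $C_1\times\{0\}$, with exceptional divisor $F$. If $H_Y$ and $E_i$ are the strict transforms of $H$ and $C_i\times\bA^1$, then
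\[
\Theta=2H_Y-E_1-2E_2,\qquad N=2H_Y\sim-2F.
\]
The canonical bundle of $V\times\bA^1$ is trivial on $C_1\times\{0\}$, so $\sO_F(2F)\simeq\omega_F$ by adjunction. The fibers of $\pi$ have dimension at most $2$, and $F$ maps to a point. Hence $R^2\pi_*\sO_Y(-N)$ surjects onto $H^2(F,\omega_F)\neq0$.
\end{example}

Finally, we show that proportional divisors give the whole range. For a function $\rho:\bQ_{\ge0}\to\bZ$ and a log resolution of a log canonical pair with rational coefficients, put
\[
D_\rho=\sum_{E\subset Y}\rho(a(E))E,
\]
where $E$ runs over all prime divisors. For this sum to be finite we must require $\rho(1)=0$.

\begin{thm}\label{thm:converse}
Let $\rho:\bQ_{\ge0}\to\bZ$ satisfy $\rho(1)=0$. The following are equivalent.
\begin{enumerate}
\item\label{v:all} $R^i\pi_*\sO_Y(D_\rho)=0$ for all $i>0$ and every log resolution of every log canonical pair with rational coefficients.
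\item\label{v:rho} $\rho(0)=-1$, and there is a number $t\in[0,1]$ such that for all $a\in\bQ_{>0}$,
\[
0\le\rho(a)<a\qquad\text{and}\qquad ta-1\le\rho(a)\le ta.
\]
\end{enumerate}
\end{thm}

\begin{proof}
If \ref{v:rho} holds, then $D_\rho=G-N$ with $G$ proportional, and \ref{v:all} follows from \ref{c:sep}. Now assume \ref{v:all}.

On the blow-up of the vertex of the cone over a smooth plane cubic $E$ we have $D_\rho=\rho(0)E$. Its first higher direct image is $\bigoplus_{m\ge-\rho(0)}H^1(E,\sO_E(m))$, so $\rho(0)\le-1$. Next let $X=\bA^2$, let $\Delta$ be a line, and blow up a point on that line, with exceptional curve $E$. Then $D_\rho\sim-\rho(0)E$, and vanishing forces $-\rho(0)\le1$. Thus $\rho(0)=-1$.

Order the primitive vectors $(x,y)\in\bZ^2$ with $x>0$ by their slope $y/x$. For $\gamma\in\bQ\cap(0,1]$ and $e\in\{0,1\}$, we claim that the set
\[
I_e(\gamma)=\{(x,y)\text{ primitive}: x>0,\ ey>\rho(\gamma x)\}
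\]
is an interval for this order. Given three such primitive vectors, choose $\ell$ so that they lie in the cone spanned by $(1,-\ell)$ and $(1,\ell)$. Let $X$ be the affine toric surface of this cone and let $\Delta$ be $1-\gamma$ times its toric boundary. This pair is klt, and the divisor corresponding to a primitive vector $(x,y)$ has log discrepancy $\gamma x$. Take a toric resolution $Y$ whose fan contains the three rays. By \cite[9.1.3]{CLS11}, the part of $H^1(Y,\sO_Y(D_\rho))$ of weight $(0,-e)$ is the reduced zeroth cohomology of the following graph: its vertices are the ray generators that lie in $I_e(\gamma)$, and two are joined if they span a cone of the fan. So this graph is empty or connected, which proves the claim.

Let $a=k/l$ with positive integers $k,l$. If $\rho(a)<0$, then $(k,-1)$ and $(k,k+1)$ lie in $I_0(1/l)$. Hence so does $(l,1)$, contradicting $\rho(1)=0$. Thus $\rho(a)\ge0$ for all $a>0$.

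We show next that
\[
\frac{\rho(a)}a\le\frac{\rho(b)+1}b\quad\text{for all }a,b\in\bQ_{>0}.
\]
Suppose not, and put $m=\rho(a)$ and $n=\rho(b)+1$. Then $0<n/b<m/a$. Choose a prime $p>\max(a,b,m,n)$ and set $\alpha=a/p$ and $\beta=b/p$. There exist a positive common integral multiple $c$ of $\alpha$ and $\beta$, and an integer $q$ coprime to $c/\alpha$ and $c/\beta$, such that
\[
\frac nb<\frac qc<\frac ma.
\]
Indeed, fix one such multiple $c_0$, put $d=2c_0^2/(\alpha\beta)$, and take $c=c_0d^r$ with $r\gg0$ and a suitable $q\equiv1\pmod d$.

Each interval $I_1(\gamma)$ contains $(1,y)$ for $y\gg0$, so it is closed under increasing the slope. Since $(p,n)\in I_1(\beta)$, we get $(c/\beta,q)\in I_1(\beta)$, that is, $q>\rho(c)$. Then $(c/\alpha,q)\in I_1(\alpha)$, and hence $(p,m)\in I_1(\alpha)$. This says that $m>\rho(a)$, a contradiction.

Put $t=\sup_{a>0}\rho(a)/a$. We have shown that $\rho(a)\le ta\le\rho(a)+1$ for all $a>0$, and taking $a=1$ gives $t\in[0,1]$. In particular $\rho(a)\le a$. If equality held for some $a>0$, then $a$ would be an integer $n\ge2$. On the blow-up of the origin of $\bA^n$ we would then have $D_\rho=nE$ and $R^{n-1}\pi_*\sO_Y(nE)\ne0$. Therefore $\rho(a)<a$ for all $a>0$.
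\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AB26]{AB26}
{\sc R.~Ajit and S.~Bhutani}: \emph{Kov\'acs vanishing for excellent log canonical threefolds}, preprint, 2026. arXiv:2611.33321

\bibitem[Bir12]{Bir12}
{\sc C.~Birkar}: \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[BCHM10]{BCHM10}
{\sc C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan}: \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cho13]{Cho13}
{\sc C.-C. Chou}: \emph{On isolated log canonical centers}, 2013. arXiv:1304.4173

\bibitem[CLS11]{CLS11}
{\sc D.~A. Cox, J.~B. Little, and H.~K. Schenck}: \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem[DB81]{DB81}
{\sc P.~Du~Bois}: \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

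\bibitem[Fuj12]{Fuj12}
{\sc O.~Fujino}: \emph{A remark on Kov\'acs's vanishing theorem}, Kyoto J. Math. \textbf{52} (2012), 829--832. arXiv:1202.4201

\bibitem[Fuj17]{Fuj17}
{\sc O.~Fujino}: \emph{Foundations of the minimal model program}, MSJ Memoirs, vol.~35, Math. Soc. Japan, 2017.

\bibitem[FL22]{FL22}
{\sc O.~Fujino and H.~Liu}: \emph{Quasi-log canonical pairs are Du Bois}, J. Algebraic Geom. \textbf{31} (2022), 105--112.

\bibitem[HMX14]{HMX14}
{\sc C.~D. Hacon, J.~McKernan, and C.~Xu}: \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[KMM87]{KMM87}
{\sc Y.~Kawamata, K.~Matsuda, and K.~Matsuki}: \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~283--360.

\bibitem[Kol92]{Kol92}
{\sc J.~Koll\'ar et al.}: \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

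\bibitem[Kol07]{Kol07}
{\sc J.~Koll\'ar}: \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies, vol.~166, Princeton University Press, 2007.

\bibitem[Kol11]{Kol11}
{\sc J.~Koll\'ar}: \emph{A local version of the Kawamata-Viehweg vanishing theorem}, Pure Appl. Math. Q. \textbf{7} (2011), 1477--1494.

\bibitem[KK10]{KK10}
{\sc J.~Koll\'ar and S.~J. Kov\'acs}: \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM98}
{\sc J.~Koll\'ar and S.~Mori}: \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kov11]{Kov11}
{\sc S.~J. Kov\'acs}: \emph{Du Bois pairs and vanishing theorems}, Kyoto J. Math. \textbf{51} (2011), 47--69. Numbering as in arXiv:1009.3536.

\bibitem[Laz04]{Laz04}
{\sc R.~Lazarsfeld}: \emph{Positivity in algebraic geometry II}, Springer-Verlag, 2004.

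\bibitem[Par23]{Par23}
{\sc S.~G. Park}: \emph{Du Bois complex and extension of forms beyond rational singularities}, 2023. arXiv:2311.15159

\bibitem[Xu14]{Xu14}
{\sc C.~Xu}: \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[Yeu19]{Yeu19}
{\sc W.-K. Yeung}: \emph{Homological flips and homological flops}, 2019. arXiv:1907.06190

\end{thebibliography}

\end{document}
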